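# Distortion-Perception Theory for Gaussian Channels with Limited Common Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of a memoryless source over a Gaussian channel under squared error distortion, squared Wasserstein-2 perception, and limited common randomness. For the white Gaussian source we determine, at every SNR and bandwidth ratio, the least rate of common randomness that performs as well as an unlimited supply under perfect perception. This rate is infinite under bandwidth compression and has a finite closed form otherwise. For every source with finite variance and finite differential entropy, we also determine the high-SNR distortion under perfect perception at every rate of common randomness.

**Index Terms.** Channel-aware optimal transport, common randomness, hybrid coding, joint source-channel coding, MMSE estimate, perception, soft-covering lemma, Wasserstein distance.

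## I. Introduction

In joint source-channel coding, a block $X$ of $n$ real source samples is mapped to a block $U$ of $\kappa n$ channel inputs. The receiver forms a reconstruction $\hat X$ from
$$Y=U+Z,$$
where $Z$ is standard Gaussian noise and the input power is at most $S$ per channel use. The least mean squared error is $D_X(\frac\kappa2\log(1+S))$, where $D_X$ is the distortion-rate function. Separate source and channel coding attains it.

The situation changes when the law of $\hat X$ must be close to that of $X$ [3]. Over a noiseless link, the optimal distortion then depends on the randomness shared by the two terminals. Without any, perfect perception doubles the distortion [5]. For a Gaussian source, no finite rate of common randomness is as good as an infinite one [6]. Qu, Chen, Yu and Xu [1] characterized the whole noiseless tradeoff for the Wasserstein-2 perception measure.

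Over a noisy channel, separation is no longer optimal, because the noise supplies some of the randomness that the reconstruction needs. This was shown by Qu, Li, Chen, Yu and Wang [2], who called the problem channel-aware optimal transport. They proposed a hybrid scheme and left the fundamental limit without common randomness open.

The present work determines how much common randomness Gaussian noise can replace. Let $C$ be the rate of common randomness, and consider perfect perception.

1. For the white Gaussian source, the performance of unlimited common randomness is attained if and only if
$$\kappa\ge1\quad\text{and}\quad C\ \ge\ \frac12\log\frac{(1+\kappa S)\,(1-(1+S)^{-\kappa})}{\kappa S}. \tag{1}$$
Here $C$ is finite and $S>0$ is arbitrary. For $\kappa\geq1$ we give the corresponding condition at every perception level.
2. For general sources and $S\to\infty$, the ratio of the optimal distortion to Shannon's limit tends to $(1+e^{-2C/(1-\kappa)})^{1-\kappa}$ if $\kappa<1$, and to $1$ if $\kappa\ge1$.
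3. For vector Gaussian sources with $C=0$, uncoded transmission is exactly optimal below an explicit SNR.

We do not determine the optimal distortion for all parameters. The remaining cases are listed in Section V.

The starting point is the main idea of [1]. The MMSE estimate is coupled to the source law twice, once by the encoder and once by optimal transport. The two couplings obey information constraints that differ by $C$, and one codebook realizes both by soft covering in the Wasserstein distance. Over a noisy channel the MMSE estimate has infinite entropy, so the converse of [1] no longer applies. Our main technical contribution is a sharp bound on how much of this estimate can be due to channel noise.

Section II defines the problem and reviews earlier work. Section III gives general bounds and the high-SNR theorem. Section IV treats Gaussian sources, and Section V concludes.

*Notation.* Logarithms are natural, and $(a)_+:=\max\{a,0\}$. All quantities attached to a block of $n$ source samples are normalized by $n$, whatever the dimension of the vectors involved. Thus $\|A\|^2:=\frac1n\mathbb E|A|^2$ and $\langle A,B\rangle:=\frac1n\mathbb E[A^TB]$. Entropies and mutual informations are divided by $n$, and $W$ is the Wasserstein-2 distance divided by $\sqrt n$. We write $\operatorname{mmse}(A|T):=\|A-\mathbb E[A|T]\|^2$.

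## II. Problem Definition and Literature Review

The source emits i.i.d. square-integrable vectors in $\mathbb R^L$, and each vector is allotted $\ell\ge1$ channel uses. Set
$$\kappa:=\ell/L,\qquad s:=\kappa S.$$
We write $p_X$ for the law of a source block of any length. The terminals share a seed $K$, uniform on a finite set $\mathcal K$ and independent of $(X,Z)$. A stochastic encoder generates $U$ from $(X,K)$, and a stochastic decoder generates $\hat X$ from $(Y,K)$.

**Definition 1.** $D^*(C,P)$ is the infimum of $\|X-\hat X\|^2$ over all blocklengths and all systems with
$$\|U\|^2\le s,\qquad \tfrac1n\log|\mathcal K|\le C,\qquad W^2(p_{\hat X},p_X)\le P .$$

For a given encoder, define
$$\tilde X:=\mathbb E[X|Y,K],\qquad m:=\|X-\tilde X\|^2,\qquad w:=W(p_{\tilde X},p_X).$$
Freirich, Michaeli and Meir [4, Theorems 1 and 3] showed that the least distortion over decoders with perception level at most $P$ is
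$$m+[(w-\sqrt P)_+]^2. \tag{2}$$
The optimal decoder interpolates between $\tilde X$ and a vector $X'\sim p_X$ generated from $\tilde X$ by optimal transport. This vector satisfies $\|\tilde X-X'\|=w$ and $\|X-X'\|^2=m+w^2$. Only the encoder remains to be chosen.

### A. Noiseless Link

The tradeoff over a link of given rate is determined in [1]. Later work includes a Gaussian extremal inequality [7] and an explicit solution for vector Gaussian sources [8]. Combined with a channel code, these results give upper bounds on $D^*$, but not lower bounds.

### B. Unlimited Common Randomness

Separation is optimal in this case [2]. For the standard white Gaussian source, put
$$D_0:=(1+S)^{-\kappa},\qquad Q_\infty:=\big(1-\sqrt{1-D_0}\big)^2 .$$
Every encoder has $m\ge D_0$ and $w\ge1-\|\tilde X\|=1-\sqrt{1-m}$. Hence, for every $C$,
$$D^*(C,P)\ \ge\ D_\infty(P):=D_0+\big[(\sqrt{Q_\infty}-\sqrt P)_+\big]^2. \tag{3}$$
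By [1, Theorem 2] and separation, this bound is approached as $C\to\infty$.

### C. No Common Randomness

For $C=P=0$, the hybrid scheme of [2] can outperform both separation and uncoded transmission. We know of no lower bound for this model beyond the one valid with unlimited common randomness. For the related problem of simulating one channel with another, Haddadpour et al. [9] obtained converses by factoring the available channel through an intermediate variable. Proposition 2 adapts their device.

## III. Coding Theorem

The first proposition combines hybrid coding [2], [10] with the two couplings of [1].

**Proposition 1.** Consider a source block $X$, a Euclidean auxiliary vector $A$, an input $U$, and $Y=U+Z$ with $Z$ independent of $(A,X,U)$. Let a square-integrable $X'$ be generated from $(A,Y)$. Suppose that
$$\|U\|^2<s,\qquad I(A;X)<I(A;Y),\qquad I(A;X')<I(A;Y)+C .$$
Then $D^*(C,P)\le m_A+[(w_A-\sqrt P)_+]^2$, where
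$$m_A:=\operatorname{mmse}(X|A,Y),\qquad w_A:=\|\mathbb E[X|A,Y]-X'\|+W(p_{X'},p_X).$$
In particular, $D^*(C,0)\le(\|X-X'\|+W(p_{X'},p_X))^2$.

*Proof.* See Appendix A. ∎

Let $\Sigma$ be the variance of the source per dimension.

**Proposition 2.** For $t\in(0,1)$, let
$$D_1:=D_X\Big(\frac\kappa2\log\frac{S+t}{t}\Big),\qquad D_2:=D_X\Big(\frac\kappa2\log\frac{1+S}{1-t}+C\Big).$$
Every encoder satisfies
$$m+w^2\ \ge\ 2\Sigma-2\sqrt{(\Sigma-D_1)(\Sigma-D_2)}\ \ge\ D_1+D_2. \tag{4}$$

*Proof.* Assume that the source has zero mean. Split $Z=Z_1+Z_2$ into independent parts of variances $t$ and $1-t$, and let $T:=(U+Z_1,K)$. Then $X\leftrightarrow T\leftrightarrow X'$ is a Markov chain, where $X'$ is the transported vector of Section II. Moreover,
$$I(X;T)\le\frac\kappa2\log\frac{S+t}{t},\qquad I(X';T)\le C+h(Y)-h(Z_2)\le C+\frac\kappa2\log\frac{1+S}{1-t}.$$
Both $X$ and $X'$ have the source law, so $\operatorname{mmse}(X|T)\ge D_1$ and $\operatorname{mmse}(X'|T)\ge D_2$. Therefore
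$$\langle X,X'\rangle=\langle\mathbb E[X|T],\mathbb E[X'|T]\rangle\le\sqrt{(\Sigma-D_1)(\Sigma-D_2)}.$$
This gives the first inequality. The second is the arithmetic-geometric mean inequality. ∎

The two propositions meet at high SNR. Let $\mathsf N_X:=e^{2h(X)}/(2\pi e)$ be the entropy power. When $h(X)>-\infty$, Shannon's limit is asymptotic to $\mathsf N_XS^{-\kappa}$ [11].

**Theorem 1.** If $h(X)>-\infty$, then for every $C\in[0,\infty)$,
$$\lim_{S\to\infty}\frac{D^*(C,0)}{\mathsf N_XS^{-\kappa}}=\begin{cases}\big(1+e^{-2C/(1-\kappa)}\big)^{1-\kappa},&\kappa<1,\\ 1,&\kappa\ge1.\end{cases}$$

*Proof.* See Appendix B. ∎

Letting $\kappa\to0$ recovers the factor $1+e^{-2C}$ of the noiseless link. For $C=0$ the factor is $2^{(1-\kappa)_+}$. Thus each channel dimension removes the 3 dB penalty from one source dimension, and no code does better.

## IV. Gaussian Case

### A. White Source

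Let the source samples be i.i.d. $\mathcal N(0,1)$. For $\kappa\ge1$, define
$$\lambda_0:=\frac{s}{1+s},\qquad v_0:=\frac{D_0}{1-\lambda_0},\qquad C_0:=\frac12\log\frac{1-D_0}{\lambda_0}.$$
Bernoulli's inequality gives $v_0\le1$ and $C_0\ge0$, with equality only for $\kappa=1$. With $c:=e^{-2\min\{C,C_0\}}$, let
$$Q(C):=2-D_0-2\sqrt{(1-v_0)(1-cv_0)}-2v_0\sqrt{c\lambda_0}. \tag{5}$$
Apply the Cauchy–Schwarz inequality to $(\sqrt{1-v_0},\sqrt{v_0\lambda_0})$ and $(\sqrt{1-cv_0},\sqrt{cv_0})$. It shows that $Q(C)\ge Q_\infty$, with equality exactly when $C\ge C_0$.

**Theorem 2.** Let $S>0$ and $C<\infty$.

(a) If $\kappa<1$, then $D^*(C,P)>D_\infty(P)$ for all $P\le Q_\infty$.

(b) If $\kappa\ge1$, then $D^*(C,P)\le D_0+[(\sqrt{Q(C)}-\sqrt P)_+]^2$. Moreover,
$$D^*(C,P)=D_\infty(P)\quad\Longleftrightarrow\quad Q(C)\le\max\{P,Q_\infty\}.$$

In particular, for $P\le Q_\infty$, equality holds in (3) if and only if (1) holds.

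*Proof.* We outline the argument and give the details in Appendix C. The scheme sends a quantization error uncoded, with all the available energy, in an $n$-dimensional subspace. The choice of subspace conveys the quantizer index. For the converse, equality in (3) forces $m\to D_0$. Lemma 1 below then limits the randomness that the noise can put into $\tilde X$, and the seed must supply the rest. ∎

**Lemma 1.** For any $\kappa$, consider a sequence of encoders with $m\to D_0$, with arbitrary blocklengths and seeds. Then
$$\limsup\ \operatorname{mmse}(\tilde X|U,K)\ \le\ D_0\,\frac{s}{1+s}.$$

*Proof.* See Appendix D. ∎

Theorem 2(b) also shows that Shannon's distortion $D_0$ is achievable exactly when $P\ge Q(C)$. For $C=P=0$ and $\kappa\geq 1$ it gives
$$\frac{2D_0}{1+\sqrt{1-D_0}}\ \le\ D^*(0,0)\ \le\ \frac{2D_0}{1+\sqrt{\lambda_0}},$$
and the first inequality is strict unless $\kappa=1$.

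For example, take $\kappa=2$ and $S=1$. The two bounds are $0.268$ and $0.275$, whereas separation gives $0.5$. The threshold is $C_0=\frac12\log\frac98$, about $0.085$ bit per sample. Separation needs an infinite rate to reach the same distortion.

### B. Vector Source

We next consider one channel use per source vector, as in the Gaussian example of [2].

**Theorem 3.** Let the source vectors be Gaussian with covariance eigenvalues $\gamma_1\ge\dots\ge\gamma_L>0$, where $L\ge2$ and $\ell=1$. Put $\sigma:=\sqrt{S/(1+S)}$. If $\sigma\le1-\gamma_2/\gamma_1$, then
$$D^*(0,0)=\frac2L\Big(\sum_{i=1}^L\gamma_i-\sigma\gamma_1\Big).$$

*Proof.* Send the first principal component uncoded and rescale the output to variance $\gamma_1$. Generate the other components independently at the decoder. This attains the stated value.

For the converse, take $t=\sqrt{S(1+S)}-S$ in Proposition 2, so that $\frac t{S+t}=\frac{1-t}{1+S}=1-\sigma$. Since $\gamma_1(1-\sigma)\ge\gamma_2$, reverse water-filling assigns all the rate to the first component. Hence $\Sigma-D_1=\Sigma-D_2=\sigma\gamma_1/L$. ∎

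## V. Conclusion

Under perfect perception, we have found the exact rate of common randomness that a Gaussian source needs over a Gaussian channel, and the exact high-SNR distortion for general sources.

Three questions remain. The first is the value of $D^*(C,P)$ at finite SNR when (3) is strict, outside Theorem 3. Lemma 1 applies only to codes that approach Shannon's limit, so it does not decide whether the upper bound in Theorem 2(b) is always tight. The second is the analogue of Theorem 2(b) for $\kappa<1$ and $P>Q_\infty$. The third is the extension of Theorem 1 to positive $P$.

## Appendix A: Proof of Proposition 1

We use the soft-covering lemma of [1, Lemma 3]. Let $(A,B)$ be Euclidean random vectors with $B$ square-integrable. Draw a codebook of length $N$ i.i.d. from $p_A$, at a rate exceeding $I(A;B)$, and pass a uniformly chosen codeword through $p_{B|A}^N$. Then the expected squared Wasserstein-2 distance between $p_B^N$ and the output law given the codebook is $o(N)$. The lemma is stated for vectors of equal dimension, which can be arranged by padding with zeros.

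Regard the block in the proposition as one letter. Choose $R$ with
$$I(A;X)<R<I(A;Y),\qquad I(A;X')<R+C.$$
Draw codewords of $N$ letters, indexed by a message $J$ of rate $R$ and the seed $K$ of rate $C$.

In an *ideal system*, $(J,K)$ is uniform and $(X^\circ,U,Y,X')$ is generated letter by letter from the selected codeword. Let $\tilde X^\circ:=\mathbb E[X^\circ|J,K,Y]$. Averaged over the codebook, the letters are i.i.d. The following quantities tend to zero in expectation over the codebook.

1. The distances $\mathbb E_KW^2(p_{X^\circ|K},p_X)$ and $W^2(p_{X'},\bar p_{X'})$, where $\bar p_{X'}$ is the product of the single-letter laws. This is the soft-covering lemma at rates $R$ and $R+C$.
2. The absolute deviations of $\|U\|^2$, $\|X^\circ-\tilde X^\circ\|^2$ and $\|\tilde X^\circ-X'\|^2$ from their single-letter values. This is the $L^1$ law of large numbers.
3. The error $\operatorname{mmse}(\tilde X^\circ|Y,K)$. Since $R<I(A;Y)$, the index $J$ can be decoded with vanishing error probability. Compute $\tilde X^\circ$ from the decoded index, and output zero if its squared length per sample exceeds a large constant. This output equals $\tilde X^\circ$ with probability tending to one, and the squared length per sample of $\tilde X^\circ$ is uniformly integrable.

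Fix codebooks along which all these quantities vanish. Given $(X,K)$, the actual encoder draws $X^\circ$ from an optimal coupling of $p_X$ and $p_{X^\circ|K}$. It then draws $(J,U)$ from the ideal conditional law given $(X^\circ,K)$.

The tuple $(J,K,X^\circ,U,Y)$ has exactly the ideal law, so the power constraint holds for large $N$. Also,
$$\|\tilde X-\tilde X^\circ\|\le\|X-X^\circ\|+\operatorname{mmse}(\tilde X^\circ|Y,K)^{1/2}\to0 .$$
Hence $m\to m_A$ and $\limsup w\le w_A$, and (2) gives the first claim. The second follows from $m_A+\|\mathbb E[X|A,Y]-X'\|^2=\|X-X'\|^2$. ∎

## Appendix B: Proof of Theorem 1

### A. Achievability

Let $N_d$ be independent white Gaussian noise of variance $d$. We use two standard facts:
$$h(X+N_d)\to h(X)\ \text{ as }d\to0,\qquad W^2(p_X,p_{X+N_d})\le\frac d2\big(h(X+N_d)-h(X)\big). \tag{6}$$
The first is in [11]. For the second, the Wasserstein speed of the heat flow is at most half the square root of the Fisher information [12]. Integrating, and applying the Cauchy–Schwarz inequality and de Bruijn's identity, gives the bound.

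Put $\theta:=\min\{\kappa,1\}$. Split a source vector as $(X_1,X_2)$, where $X_1$ has $\theta L$ coordinates. If $\theta=1$, all terms involving $X_2$ are absent. Fix $g,\epsilon>0$ and set
$$\sigma:=\frac g{\sqrt{1+g^2}},\qquad b:=e^{-2C/(1-\theta)},\qquad d:=(1+\epsilon)\,\mathsf N_XS^{-\kappa}\Big(\frac2{1+\sigma}\Big)^\theta(1+b)^{1-\theta}.$$
Let $N_1,N_2$ be independent white Gaussian vectors of variances
$$v_1:=\frac d{2(1-\sigma)},\qquad v_2:=\frac d{1+b}.$$
Let $U_0$ be an independent Gaussian vector in $\mathbb R^\ell$. Its coordinates are independent, with variance $S-1-g^2$ on the first $\theta L$ and $S-1$ on the rest. Define
$$A:=(X_1+N_1,\;X_2+N_2,\;U_0),\qquad U:=U_0-\big(gN_1/\sqrt{v_1},\,0\big).$$

From the first $\theta L$ coordinates of $Y-U_0$, the decoder obtains
$$N_1':=\frac{gN_1-\sqrt{v_1}\,Z^{(1)}}{\sqrt{1+g^2}},$$
where $Z^{(1)}$ is the noise on those coordinates. This vector has variance $v_1$ and correlation $\sigma$ with $N_1$. With fresh Gaussian noise $N_2'$ of variance $bv_2$, set
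$$X':=(X_1+N_1-N_1',\;X_2+N_2+N_2').$$
Then $X'-X$ is white Gaussian of variance $d$ and independent of $X$.

As $S\to\infty$, (6) gives $I(N_1';A)\le I(N_1,N_2;A)=o(1)$. Consequently,
$$I(A;Y)\ge I(U_0;Y)=\tfrac\kappa2\log S-\tfrac\theta2\log(1+g^2),$$
$$I(A;X)=\tfrac12\log\frac{\mathsf N_X}{v_1^\theta v_2^{1-\theta}}+o(1)=I(U_0;Y)-\tfrac12\log(1+\epsilon)+o(1),$$
$$I(A;X')\le I(A;X)+C+o(1).$$
Proposition 1 applies for large $S$, and with (6) it gives $D^*(C,0)\le d(1+o(1))$. Let $\epsilon\to0$ and $g\to\infty$.

### B. Converse

The Shannon lower bound $D_X(R)\ge\mathsf N_Xe^{-2R}$ and (4) give
$$D^*(C,0)\ge\mathsf N_X(1+S)^{-\kappa}\big[t^\kappa+e^{-2C}(1-t)^\kappa\big].$$
For $\kappa<1$, take $t=(1+e^{-2C/(1-\kappa)})^{-1}$. For $\kappa\ge1$, let $t\to1$. ∎

## Appendix C: Proof of Theorem 2

### A. Achievability

For $\kappa=1$, uncoded transmission gives $m=D_0$ and $w^2=Q_\infty$. Let $\kappa>1$. The final bound is continuous in $S$, so we may ignore the strictness of the power constraint in Proposition 1.

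Fix $v\in(v_0,1)$. Take the following independent objects:

- $\mu\sim\mathcal N(0,(1-v)I_n)$;
- $\xi\sim\mathcal N(0,I_n)$;
- a Haar-distributed $\kappa n\times n$ matrix $O$ with orthonormal columns.

Set
$$A:=(\mu,O),\qquad X:=\mu+\sqrt v\,\xi,\qquad U:=\sqrt s\,O\xi .$$
Signaling through a subspace is borrowed from noncoherent communication [13], [14].

The vector $y:=O^TY/\sqrt{1+s}$ is standard Gaussian and independent of $A$. We have $\mathbb E[X|A,Y]=\mu+\sqrt{v\lambda_0}\,y$. Define
$$X':=\sqrt{\frac{1-cv}{1-v}}\;\mu+\sqrt{cv}\;y\ \sim\ p_X .$$
Then $I(A;X)=\frac12\log\frac1v$ and $I(A;X')\le\frac12\log\frac1v+C$.

The input $U$ is spherically symmetric and $|U|^2/n\to s$. It can therefore be coupled with $U^G\sim\mathcal N(0,SI_{\kappa n})$, pointing in the same direction, so that $\|U-U^G\|\to0$. By convexity, the normalized relative entropy of $U+Z$ from $U^G+Z$ is at most $\frac12\|U-U^G\|^2$. The second moments agree, so $h(Y)\to\frac\kappa2\log(2\pi e(1+S))$. Hence
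$$I(A;Y)\to\frac\kappa2\log(1+S)-\frac12\log(1+s)=\frac12\log\frac1{v_0}.$$

Proposition 1 applies for large $n$. As $v\downarrow v_0$, we get $m_A\to D_0$ and $w_A^2\to Q(C)$. This proves the upper bound in (b). Together with (3), it also proves the implication from right to left.

### B. Converse

Suppose that $D^*(C,P)=D_\infty(P)$. Every encoder has $m\ge D_0$ and $w^2\ge Q_\infty$, so by (2) there are encoders with
$$m\to D_0,\qquad \limsup w^2\le\max\{P,Q_\infty\}. \tag{7}$$

*Part (a).* For $P\le Q_\infty$, (7) gives $\limsup(m+w^2)\le2-2\sqrt{1-D_0}$. In Proposition 2,
$$D_1=D_0-O(1-t),\qquad D_2=e^{-2C}D_0(1-t)^\kappa .$$
Since $\kappa<1$, we have $(1-D_1)(1-D_2)<1-D_0$ for $t$ close to $1$. This contradicts (4).

*Part (b).* There is nothing to prove if $C\ge C_0$. Assume therefore that
$$c=e^{-2C}>\frac{\lambda_0}{1-D_0}. \tag{8}$$
By (7), it suffices to show that $\liminf w^2\ge Q(C)$.

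Let $\Omega:=(X,U,K)$, and let $X'$ be the transported vector. Then $I(X';\Omega)\le C+I(U;Y|K)\le C+\frac12\log\frac1{D_0}$. Since $X'$ is standard Gaussian,
$$\|\mathbb E[X'|\Omega]\|^2\le1-cD_0. \tag{9}$$

Put
$$\bar X:=\mathbb E[\tilde X|\Omega],\qquad \lambda:=\frac{\|\tilde X-\bar X\|^2}{m},\qquad v:=\frac m{1-\lambda}.$$
We have $\|X-\bar X\|^2=m(1-\lambda)$ and $\langle X,X-\bar X\rangle=m$. Let $x$ and $z$ be the unit vectors along $X-\bar X$ and $\tilde X-\bar X$, and let $\mu:=X-\sqrt v\,x$. Any unit vector that is undefined is taken to be zero.

The vectors $\mu,x,z$ are orthogonal, $\|\mu\|^2=1-v$, and $\mu,x$ are functions of $\Omega$. With $y:=\sqrt\lambda\,x+\sqrt{1-\lambda}\,z$,
$$\tilde X=\mu+\sqrt{v\lambda}\;y,\qquad X-\tilde X=\sqrt m\,\big(\sqrt{1-\lambda}\,x-\sqrt\lambda\,z\big).$$

Let $\alpha:=\langle X',\mu\rangle/\|\mu\|$ and $\beta:=\langle X',y\rangle$. Since $X'$ is generated from $(Y,K)$, it is orthogonal to $X-\tilde X$. Hence $\langle X',x\rangle=\sqrt\lambda\,\beta$. Bessel's inequality and (9) give
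$$\alpha^2+\beta^2\le1,\qquad\alpha^2+\lambda\beta^2\le1-cD_0, \tag{10}$$
while
$$\langle\tilde X,X'\rangle=\alpha\sqrt{1-v}+\beta\sqrt{v\lambda}. \tag{11}$$

Pass to a subsequence along which these scalars converge. In the limit, $m=D_0$, and Lemma 1 gives $\lambda\le\lambda_0$. Thus $v\le v_0<1$. By (8), $\lambda\le c(1-D_0)$, which is equivalent to
$$\sqrt\lambda\ \le\ q:=\sqrt{\frac{c(1-v)}{1-cv}} .$$
Note also that $q\le1$.

The point $(\alpha_0,\beta_0):=(\sqrt{1-cv},\sqrt{cv})$ meets both constraints in (10) with equality. The gradient of (11) is a nonnegative combination of the normals $(\alpha_0,\beta_0)$ and $(\alpha_0,\lambda\beta_0)$, because
$$\lambda\,\frac{\beta_0}{\alpha_0}\le\sqrt{\frac{v\lambda}{1-v}}\le\frac{\beta_0}{\alpha_0}.$$
These two inequalities read $q\sqrt\lambda\le1$ and $\sqrt\lambda\le q$. The feasible set is convex, so this point maximizes (11). The maximum is
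$$f(v):=\sqrt{(1-v)(1-cv)}+\sqrt{c\,v(v-D_0)} .$$
For $D_0<v\le v_0$, with $\lambda=1-D_0/v$,
$$f'(v)=\frac{\sqrt c}2\Big(\sqrt\lambda+\frac1{\sqrt\lambda}-q-\frac1q\Big)\ge0,$$
since $\sqrt\lambda\le q\le1$. Hence $\limsup\langle\tilde X,X'\rangle\le f(v_0)$. Finally, $w^2=2-m-2\langle\tilde X,X'\rangle$, so $\liminf w^2\ge Q(C)$. ∎

## Appendix D: Proof of Lemma 1

Everything below is conditioned on $K$, which we omit from the notation. Write $D:=D_0$, $\Omega:=(X,U)$, $\tilde X=a(Y)$ and $V:=\operatorname{mmse}(\tilde X|U)$. The symbol $o(1)$ refers to the sequence of encoders. We pass to a subsequence along which $V$ converges to its limit superior.

Let $Y_\gamma:=U+B_\gamma/\gamma$, where $B$ is an independent standard Brownian motion, so that $Y=Y_1$. Put $m(\gamma):=\operatorname{mmse}(X|Y_\gamma)$. We use three standard facts.

- For any observation $T$, $\operatorname{mmse}(X|T)\ge e^{-2I(X;T)}$.
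- Passing a signal $A$ through independent Gaussian noise of variance $\eta$ conveys at most $\|A\|^2/(2\eta)$ of information.
- If $(U,T)$ is independent of $B$, then $I(U;Y_\gamma|T)$ is concave in $\gamma$, with derivative $\frac12\operatorname{mmse}(U|Y_\gamma,T)$ [15].

Since $I(U;Y)\le\frac12\log\frac1D$ and $m\to D$, the first fact shows that a little side information hardly moves the estimate. For any $T$,
$$\|\mathbb E[X|Y,T]-a(Y)\|^2\le m-De^{-2I(X;T|Y)}\le2I(X;T|Y)+o(1). \tag{12}$$

**Step 1 (Noise in the estimate implies a gain at higher SNR).** Given $U$, expand $a(U+Z)=\sum_{d\ge0}a_d$ in Hermite polynomials of $Z$, where $a_d$ has degree $d$. Put $V_d:=\|a_d\|^2$, so that $V=\sum_{d\ge1}V_d$.

For $\gamma>1$, the output $Y$ is $Y_\gamma$ plus independent noise. Hence $\hat a:=\mathbb E[a(Y)|\Omega,Y_\gamma]$ is a function of $Y_\gamma$, and $m=\|X-\hat a\|^2+\|a(Y)-\hat a\|^2$. Therefore
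$$m-m(\gamma)\ \ge\ \|a(Y)-\hat a\|^2=\sum_{d\ge1}(1-\gamma^{-d})V_d. \tag{13}$$

**Step 2 (An upper bound on this gain).** We prove that, for each $\gamma>1$,
$$m-m(\gamma)\le(\gamma-1)V+o(1). \tag{14}$$
As in the converses of Ozarow [16] and Reznic, Feder and Zamir [17], we introduce a noisy copy of the source. Let $G:=X+N$, where $N$ is independent white Gaussian noise of variance $\tau<1$. Put $\epsilon:=\sqrt\tau$. The symbol $o_\tau$ denotes a term that vanishes when we first take the limit along the encoders and then let $\tau\to0$.

The function
$$F(\gamma):=I(\Omega;G,Y_\gamma)=I(X;G)+I(U;Y_\gamma|G)$$
is concave. Linear estimation gives
$$e^{2F(\gamma)}\ge\frac1{\operatorname{mmse}(X|G,Y_\gamma)}\ge\frac1\tau+\frac1{m(\gamma)}. \tag{15}$$
On the other hand, $F(1)=I(U;Y)+I(X;G|Y)\le\frac12\log\frac1D+\frac12\log(1+\frac m\tau)$, so
$$e^{2F(1)}\le\frac1\tau+\frac1D+o(1). \tag{16}$$
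By (15) and (16), linear estimation is asymptotically optimal at $\gamma=1$:
$$\Big\|\mathbb E[N|G,Y]-\frac\tau{D+\tau}\big(G-a(Y)\big)\Big\|=o(1). \tag{17}$$
Also, (16) gives $I(U;Y|G)\le\tau/(2D)+o(1)$. By concavity,
$$\operatorname{mmse}(U|G,Y_\epsilon)\le\frac2\epsilon\,I(U;Y_\epsilon|G)\le\frac{\sqrt\tau}D+o(1). \tag{18}$$

Let $e:=X-\mathbb E[a(Y)|\Omega]$, so that $\|e\|^2=m-V$. We claim that
$$\operatorname{mmse}(e|G,Y_\epsilon)=o_\tau. \tag{19}$$
Let $\Omega^\dagger=(X^\dagger,U^\dagger)$ be a conditionally independent copy of $\Omega$ given $(G,Y_\epsilon)$. Then $\|X-X^\dagger\|^2\le2\tau$, and (18) gives $\|U-U^\dagger\|^2\le2\sqrt\tau/D+o(1)$.

Take fresh standard Gaussian vectors $Z_*,Z_*^\dagger$ with correlation $1-\eta$, where $\eta:=\tau^{1/4}$. Set $T:=U+Z_*$ and $T^\dagger:=U^\dagger+Z_*^\dagger$. Both $(\Omega,T)$ and $(\Omega^\dagger,T^\dagger)$ have the law of $(\Omega,Y)$. The vector $T^\dagger-(1-\eta)T$ equals $U^\dagger-(1-\eta)U$ plus independent noise of variance $2\eta-\eta^2\ge\eta$. Hence
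$$I(X;T^\dagger|T)\le\frac{\|U^\dagger-U\|^2}\eta+\eta s=o_\tau .$$
By symmetry, the same bound holds for $I(X^\dagger;T|T^\dagger)$.

Apply (12) to both pairs. It shows that $a(T)$ is within $o_\tau$ of $\mathbb E[X|T,T^\dagger]$, and that $a(T^\dagger)$ is within $o_\tau$ of $\mathbb E[X^\dagger|T,T^\dagger]$. Thus $\|a(T)-a(T^\dagger)\|=o_\tau$. Conditioning on $(\Omega,\Omega^\dagger)$ gives $\|e-e^\dagger\|=o_\tau$. This proves (19), whose left side equals $\frac12\|e-e^\dagger\|^2$.

Let $\psi:=\mathbb E[e|G,Y_\epsilon]$. By (19) and $\langle X-a(Y),e\rangle=\|e\|^2$,
$$\|\mathbb E[G-a(Y)|G,Y_\epsilon]\|^2\ge2\langle G-a(Y),\psi\rangle-\|\psi\|^2=D-V+o_\tau .$$
Since $Y_\epsilon$ is a degraded version of $Y$, we may project (17) onto functions of $(G,Y_\epsilon)$. This gives
$$\operatorname{mmse}(X|G,Y_\epsilon)=\tau-\|\mathbb E[N|G,Y_\epsilon]\|^2\le\tau-\tau^2\Big(\frac{D-V}{D^2}+o_\tau\Big).$$
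The first inequality in (15) now yields
$$e^{2F(\epsilon)}\ge\frac1\tau+\frac{D-V}{D^2}+o_\tau .$$
Together with (16), this gives $2F(1)-2F(\epsilon)\le\tau(V/D^2+o_\tau)$. By concavity,
$$2F(\gamma)-2F(1)\le\frac{\gamma-1}{1-\epsilon}\,\tau\Big(\frac V{D^2}+o_\tau\Big).$$
Combine this with (15) and (16), subtract $1/\tau$, and let $\tau\to0$. We obtain
$$\frac1{m(\gamma)}\le\frac1D+\frac{(\gamma-1)V}{D^2}+o(1),$$
which implies (14).

**Step 3 (The estimate is affine in the noise).** By (13) and (14),
$$\frac{V_1}\gamma+\frac{\gamma+1}{\gamma^2}(V-V_1)\le V+o(1).$$
Taking the limit along the encoders and then letting $\gamma\downarrow1$ shows that $V-V_1\to0$. Thus
$$\|a(Y)-a_0(U)-H(U)Z\|=o(1) \tag{20}$$
for some $n\times\kappa n$ matrix $H(U)$.

Let $\Pi=\Pi(U)$ be the orthogonal projection onto the row space of $H(U)$. Its rank is at most $n$, so $\|\Pi Z\|^2\le1$.

**Step 4 (The power constraint limits the slope).** Let $Y'_\delta$ be a further, independent observation of $U$ at SNR $\delta\in(0,1]$. Define
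$$\tilde U_\delta:=\mathbb E[U|Y,Y'_\delta],\qquad u_\delta:=\|U-\tilde U_\delta\|^2,\qquad r_\delta:=\langle\tilde U_\delta,Z-\Pi Z\rangle .$$
We first show that $\int_0^1r_\delta^2\,d\delta\to0$. Averaging over a weak side observation in this way is a known device [18].

Fix $\eta>0$ and let $T:=a_0(U)+H(U)Z+N_\eta$, where $N_\eta$ is fresh Gaussian noise of variance $\eta$. By (20), $I(U;T|Y)=o(1)$ and $\|X-T\|^2=D+\eta+o(1)$. Hence $I(U;T)\ge I(X;T)\ge\frac12\log\frac1{D+\eta}-o(1)$, and
$$I(U;Y|T)=I(U;Y)+I(U;T|Y)-I(U;T)\le\frac\eta{2D}+o(1).$$

The I-MMSE relation gives
$$\int_0^1\|\mathbb E[U|Y,T,Y'_\delta]-\tilde U_\delta\|^2d\delta=2I(Y'_1;T|Y)\le2I(U;T|Y).$$
The same bound holds with $Y$ and $T$ exchanged. With $\hat U_\delta:=\mathbb E[U|T,Y'_\delta]$, it follows that
$$\int_0^1\|\tilde U_\delta-\hat U_\delta\|^2d\delta\le\frac{2\eta}D+o(1).$$
Given $U$, the vector $\hat U_\delta$ depends on $Z$ only through $\Pi Z$. It is therefore orthogonal to $Z-\Pi Z$, and $r_\delta^2\le\kappa\|\tilde U_\delta-\hat U_\delta\|^2$. Since $\eta$ is arbitrary, $\int_0^1r_\delta^2\,d\delta\to0$.

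The error $U-\tilde U_\delta$ is orthogonal to $Y=U+Z$. Consequently,
$$\langle U-\tilde U_\delta,U\rangle=u_\delta,\qquad\langle U-\tilde U_\delta,\Pi Z\rangle=r_\delta-u_\delta .$$
The vectors $U$ and $\Pi Z$ are orthogonal, with squared norms at most $s$ and $1$. Bessel's inequality gives $u_\delta\ge u_\delta^2/s+(u_\delta-r_\delta)^2$, and so
$$u_\delta\le\frac s{1+s}\,(1+2|r_\delta|).$$

Integrating over the SNR, we get
$$I(U;Y_{1+\delta})\le\frac12\log\frac1D+\frac\delta2\cdot\frac s{1+s}+o(1).$$
Hence $m(1+\delta)\ge D\big(1-\frac{\delta s}{1+s}\big)-o(1)$. Comparing with (13),
$$\frac\delta{1+\delta}\,V\le\delta D\,\frac s{1+s}+o(1).$$
Take the limit along the encoders, divide by $\delta$, and let $\delta\to0$. ∎
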